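\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{\bf Blow-up criterion and evolution rates for a quasilinear reaction-diffusion equation with an arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative compactly supported solutions to
$$
\partial_tu=\Delta u^m+a(x)u^p, \quad x\in\real^N, \quad 1<p<m,
$$
in any dimension and for an \emph{arbitrary} locally bounded weight $a\geq0$. To each ball $B$ we attach a time $\tau(B)$, computed from the weight alone. We prove that solutions blow up in finite time if and only if there are balls with
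$$
B_{i+1}\subset2B_i, \qquad \sum_{i=0}^{\infty}\tau(B_i)<\infty.
$$
Sums of this kind also give the time left until blow-up, and they determine every global solution pointwise, free boundary included, up to a constant dilation of time. For radially nonincreasing weights the criterion becomes an explicit integral test. As an application, we find the grow-up and blow-up rates for $a(x)=(1+|x|)^{\sigma}$, $\sigma\leq-N$, in dimensions $N=1,2$, which were left open by Iagar, Latorre and S\'anchez. For every $a\in L^1\cap L^{\infty}(\real^2)$ we obtain the exact law $u^{m-p}\sim\frac{\|a\|_1}{4\pi}\ln t$.
\end{abstract}

\noindent{\bf Mathematics Subject Classification 2020:} 35B40, 35B44, 35K57, 35K65.

\smallskip

\noindent{\bf Keywords and phrases:} reaction-diffusion equations, general weights, blow-up criterion, grow-up, free boundary, rates.

\section{Introduction}

We determine how the weight $a$ governs the evolution of solutions to the equation
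\begin{equation}\label{eq1}
\partial_tu=\Delta u^m+a(x)u^p, \quad x\in\real^N,\ t>0,
\end{equation}
with initial condition
\begin{equation}\label{ic}
u(\cdot,0)=u_0\in C_c(\real^N), \quad u_0\geq0, \quad u_0\not\equiv0.
\end{equation}
Our only standing assumptions are
\begin{equation}\label{range}
N\geq1, \quad 1<p<m, \quad a\in L^{\infty}_{\rm loc}(\real^N), \quad a\geq0, \quad a\not\equiv0.
\end{equation}

When $p<m$, the source is too weak to produce a singularity inside a fixed bounded region. A solution can become large only by spreading, and the larger it is, the faster it spreads. Depending on the weight, this feedback ends in finite time blow-up, in grow-up as $t\to\infty$, or in a bounded solution. Deciding which of these occurs, and at what rate, is the main question about Eq.~\eqref{eq1}. So far it has been answered for particular weights.

For $a\equiv1$ all nontrivial solutions blow up \cite[Chapter IV]{S4}. The same holds for $a=|x|^{\sigma}$ with $\sigma>0$ \cite{ILS24}, and the rates for radial data are found in \cite{FIS26}. For $\max\{-2,-N\}<\sigma<0$, Iagar and Lauren\c{c}ot showed that the sign of $\sigma(m-1)+2(p-1)$ separates blow-up from grow-up; see the account in \cite{ILS26}. In the range of algebraic grow-up, weights behaving like $|x|^\sigma$ at infinity lead to the same self-similar asymptotics \cite{ILS25}. Recently, Iagar, Latorre and S\'anchez \cite{ILS26} proved that solutions are bounded if $a=(1+|x|)^{\sigma}$, $\sigma<-2$ and $N\geq3$. They also obtained the rate of expansion of the support when $p<m(N+\sigma)/(N-2)$. They left open the rates in dimensions one and two, and pointed to the lack of suitable subsolutions as the obstacle.

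A second line of work takes for $a$ the characteristic function of a ball. In dimension one, blow-up occurs exactly when $p>(m+1)/2$, and the rates are known \cite{FdPV06,FdP20}. In dimension two solutions grow up, but the logarithmic rate is established in \cite{FdP18} only for linear diffusion. The range $p>m$, where Fujita-type phenomena appear, is treated in \cite{Pi97,Su02}, among other works.

These results rely on scaling or on explicit barriers, and hence on the special form of the weight. For the \emph{stationary} equation, on the other hand, there is a complete theory for arbitrary weights, due to Brezis and Kamin \cite{BK92} and to Cao and Verbitsky \cite{CV17}. We develop here such a theory for the evolution problem.

\medskip

\noindent\textbf{Main results.} We work with the following notion of solution.

\begin{definition}
A solution to \eqref{eq1}-\eqref{ic} on $[0,T)$ is a nonnegative function $u\in C(\real^N\times[0,T))$ with $u(0)=u_0$ which satisfies \eqref{eq1} in the sense of distributions and has compact support in $\real^N\times[0,t]$ for every $t<T$.
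\end{definition}

Since $a$ may be cut off outside a large ball, local existence, uniqueness, finite speed of propagation and the comparison principle (also in bounded domains) belong to the standard theory \cite{ACP82,DB83,Su02,VPME}. From now on $u$ is the maximal solution and $T\in(0,\infty]$ is its existence time. We say that $u$ \emph{blows up} if $T<\infty$. Its support then becomes unbounded as $t\to T$. If $a$ is bounded, blow-up has the usual meaning $\|u(t)\|_{\infty}\to\infty$ as $t\to T<\infty$. We write $R(t):=\sup\{|x|:u(x,t)>0\}$.

Balls are open, $x_B$ and $r_B$ are the center and the radius of $B$, $\lambda B:=B(x_B,\lambda r_B)$, and $\av{f}{B}$ is the mean value of $f$ on $B$. Let $U_B$ be the positive solution to
\begin{equation}\label{Dir}
-\Delta U_B^m=a(x)U_B^p \ \text{ in } B, \qquad U_B=0 \ \text{ on } \partial B,
\end{equation}
extended by zero, with $U_B:=0$ if $a=0$ a.e.\ in $B$. We define
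\begin{equation}\label{tau}
h(B):=\av{U_B^m}{B}^{1/m}, \qquad \tau(B):=\frac{r_B^2}{h(B)^{m-1}}, \qquad \theta(B,t):=\frac{r_B^2}{\av{u(t)}{B}^{m-1}},
\end{equation}
where the last two quantities may be infinite. Thus $\tau(B)$ is the time that diffusion needs to cross $B$ at the height which the source can sustain in $B$, and $\theta(B,t)$ is the same time at the actual height of $u(t)$. To estimate $\tau(B)$ one does not need to solve \eqref{Dir}; see Lemma \ref{lem.stat}.

A \emph{chain} is a finite or infinite sequence of balls $B_0,B_1,\dots$ such that $B_{i+1}\subset2B_i$. An infinite chain is \emph{summable} if $\sum_i\tau(B_i)<\infty$. The travel times from a ball $D$ to a ball $B$, and from $D$ to infinity, are
$$
d(D,B):=\inf\sum_{i=0}^{n-1}\tau(B_i), \qquad d(D,\infty):=\inf\sum_{i=0}^{\infty}\tau(B_i).
$$
The first infimum is taken over the finite chains with $B_0\subset D$ and $B_n=B$, $n\geq0$, and the second over the infinite chains with $B_0\subset D$. Unless otherwise stated, $c$ and $C$ are positive constants depending \emph{only on $N$, $m$ and $p$}, and subscripts indicate any further dependence.

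The first theorem classifies all weights.

\begin{theorem}\label{th.crit}
Assume \eqref{ic} and \eqref{range}.

{\rm(a)} The solution $u$ blows up if and only if there exists a summable chain.

{\rm(b)} If $u$ blows up, then for all $t$ sufficiently close to $T$,
\begin{equation}\label{remaining}
c\,\Sigma(t)\leq T-t\leq C\,\Sigma(t), \qquad \Sigma(t):=\inf_D\big[\theta(D,t)+d(D,\infty)\big].
\end{equation}

{\rm(c)} Let $T=\infty$. If $N\geq3$ and $a*|x|^{2-N}$ is bounded, then $u$ is bounded and converges locally uniformly, as $t\to\infty$, to the steady state $U_{\infty}:=\lim_{R\to\infty}U_{B(0,R)}$. In all other cases $\|u(t)\|_{\infty}\to\infty$.
\end{theorem}

The condition in (c) is the one found in \cite{BK92} for the existence of bounded steady states. The main content of the theorem lies in (a) and (b).

The second theorem describes global solutions at every point. Fix a ball $B_*$ which contains ${\rm supp}\,u_0$ and in which $a\not\equiv0$, and fix $\Lambda\geq1$ such that $u_0\leq\Lambda U_{B_*}$. Set
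$$
\cU(x,s):=\sup\{U_B(x):\ d(B_*,B)\leq s\}.
$$

\begin{theorem}\label{th.point}
Assume \eqref{ic}, \eqref{range} and that there is no summable chain. For every $\eps\in(0,1)$ there is $C_{\eps}=C(N,m,p,\eps)$ such that
\begin{equation}\label{pointwise}
(1-\eps)\,\cU(x,t/C_{\eps})\leq u(x,t)\leq(1+\eps)\Lambda\,\cU(x,C_{\eps}\Lambda^{m-1}t)
\end{equation}
for all $x\in\real^N$ and all $t\geq C_{\eps}\theta(B_*,0)+\tau(B_*)$.
\end{theorem}

The constant $C_\eps$ does not depend on the weight. Both bounds have compact support, so \eqref{pointwise} also locates the free boundary. If $U_{B(0,R)}\to\infty$ locally uniformly as $R\to\infty$, which is always the case when $N\leq2$, one can take $\Lambda=1$ by enlarging $B_*$.

For radially nonincreasing weights everything is explicit. Let $g_R(r):=\int_r^Rs^{1-N}ds$ and
\begin{gather*}
I(R):=\int_0^Ra(r)g_R(r)^{p/m}r^{N-1}dr, \qquad \Phi(R):=\int_0^Ra(r)g_R(r)r^{N-1}dr,\\
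\psi(R):=R^{2+(N-2)(m-1)/m}\,I(R)^{-(m-1)/(m-p)}.
\end{gather*}

\begin{theorem}\label{th.rad}
Assume \eqref{ic} and \eqref{range}, and let $a$ be radial and nonincreasing (the datum $u_0$ need not be radial). Then $u$ blows up if and only if
\begin{equation}\label{osgood}
\int_1^{\infty}\psi(r)\,\frac{dr}{r}<\infty.
\end{equation}
Moreover, the following estimates hold with a constant $C$ depending also on $a$ and $u_0$.

{\rm(a)} If \eqref{osgood} fails, define $\cR(s)$ by $\int_1^{\cR(s)}\psi(r)\,dr/r=s$. For large $t$,
$$
\cR(t/C)\leq R(t)\leq\cR(Ct), \qquad C^{-1}\Phi(\cR(t/C))\leq\|u(t)\|_{\infty}^{m-p}\leq C\Phi(\cR(Ct)).
$$

{\rm(b)} If \eqref{osgood} holds, define $\cR(s)$ by $\int_{\cR(s)}^{\infty}\psi(r)\,dr/r=s$. For small $s=T-t$,
$$
C^{-1}\Phi(\cR(Cs))\leq\|u(t)\|_{\infty}^{m-p}\leq C\Phi(\cR(s/C)).
$$
\end{theorem}

This answers the question on low dimensions raised in \cite{ILS26}. Below, $f\asymp g$ means that $f/g$ lies between two positive constants.

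\begin{theorem}\label{th.low}
Assume \eqref{ic} and \eqref{range}.

{\rm(a)} Let $a=(1+|x|)^{\sigma}$, $\kappa:=m+1-2p$ and $\omega:=(m-1)/(2m(m-p))$. In the following cases $u$ is global, with the indicated orders of magnitude as $t\to\infty$:
$$
\begin{array}{l|c|c}
 & \|u(t)\|_{\infty} & R(t)\\ \hline
N=1,\ \sigma<-1,\ \kappa>0 & t^{1/\kappa} & t^{(m-p)/\kappa}\\
N=1,\ \sigma=-1,\ \kappa>0 & (t\ln^2t)^{1/\kappa} & t^{(m-p)/\kappa}(\ln t)^{(m-1)/\kappa}\\
N=1,\ \sigma<-1,\ \kappa=0 & \ln\|u(t)\|_{\infty}\asymp t & \ln R(t)\asymp t\\
N=2,\ \sigma<-2 & (\ln t)^{1/(m-p)} & t^{1/2}(\ln t)^{p\omega}\\
N=2,\ \sigma=-2 & (\ln t)^{2/(m-p)} & t^{1/2}(\ln t)^{(m+p)\omega}
\end{array}
$$
In the remaining cases with $N=1$ and $\sigma\leq-1$, $u$ blows up and, as $s=T-t\to0$,
$$
\begin{array}{ll}
\|u(t)\|_{\infty}\asymp s^{1/\kappa} & \text{if } \sigma<-1,\ \kappa<0,\\
\|u(t)\|_{\infty}\asymp(s\ln^2s)^{1/\kappa} & \text{if } \sigma=-1,\ \kappa<0,\\
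\ln\|u(t)\|_{\infty}\asymp1/s & \text{if } \sigma=-1,\ \kappa=0.
\end{array}
$$

{\rm(b)} Let $N=2$ and let $a\in L^1(\real^2)\cap L^{\infty}(\real^2)$, not necessarily radial. Then $u$ is global and, locally uniformly in $x$,
$$
\lim_{t\to\infty}\frac{u(x,t)^{m-p}}{\ln t}=\lim_{t\to\infty}\frac{\|u(t)\|_{\infty}^{m-p}}{\ln t}=\frac{\|a\|_1}{4\pi}.
$$
\end{theorem}

For $N=1$ and $\sigma<-1$ the rates agree with those for a localized reaction in \cite{FdPV06,FdP20}. Part (b) includes the quasilinear planar case which was postponed in \cite{FdP18}, and it gives the constant as well.

The last result shows that chains with moving centers cannot be dispensed with.

\begin{theorem}\label{th.horn}
Let $N\geq4$, $1<p<m$, $0<\gamma<1$, and let $a$ be the characteristic function of the horn $\{(x_1,x'):x_1>1,\ |x'|<x_1^{\gamma}\}$. Set $\nu:=(m+p-2)/(m-p)$. Then the solution to \eqref{eq1}-\eqref{ic} blows up if and only if $\gamma\nu>1$. If $\gamma\nu<1$, then $R(t)\asymp t^{1/(1-\gamma\nu)}$ and $\|u(t)\|_{\infty}\asymp R(t)^{2\gamma/(m-p)}$ as $t\to\infty$.
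\end{theorem}

The threshold does not depend on $N$, whereas for large $N$ no chain of balls centered at the origin is summable.

The proofs use no self-similar profiles. The lower bounds combine the Aronson--Caffarelli inequality \cite{AC83} with a subsolution built from $U_B$ and the heat semigroup. The principal step is the converse bound, Proposition \ref{prop.upper}, which says that no solution can outrun the chains. We prove it by a continuity argument for all balls at once. If the mean value on some ball grew too fast, a dyadic descent towards the densest part of the source would produce a cheaper chain leading to that ball.

Several ingredients have precedents. The steady states $U_B$ serve as subsolutions in \cite{FdP18,ILS26}. The unknown $u^{m-p}$ comes from the stationary theory \cite{BK92}, and $h(B)$ is an analogue of the localized embedding constants of \cite{CV17}. The quantities $\theta(B,t)$ are those which govern the existence time for the porous medium equation \cite{BCP84}.

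\medskip

\noindent\textbf{Structure of the paper.} Section \ref{sec.stat} contains the elliptic estimates. Sections \ref{sec.lower} and \ref{sec.upper} bound the spreading of a solution from below and from above. Theorems \ref{th.crit} and \ref{th.point} are proved in Section \ref{sec.main}, and Theorems \ref{th.rad}--\ref{th.horn} in Section \ref{sec.appl}. Some open questions close the paper.

\section{Stationary solutions in balls and a local estimate}\label{sec.stat}

Throughout the paper $q:=p/m\in(1/m,1)$. We begin with a convexity inequality for
$$
\Gamma(v,w):=\big(v^{1-q}-w^{1-q}\big)_+^{1/(1-q)}, \quad v\geq0,\ w>0.
$$

\begin{lemma}\label{lem.conv}
The function $\Gamma$ is convex, of class $C^1$ and homogeneous of degree one. It satisfies $0\leq\Gamma\leq v$, $\Gamma_v=(\Gamma/v)^q$ and $\Gamma_w=-(\Gamma/w)^q$, both derivatives being zero for $v\leq w$. If $V\geq0$ and $W>0$ are continuous in an open set and $-\Delta V\leq f$, $-\Delta W\geq g$ with $f,g$ locally bounded, then
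\begin{equation}\label{kato}
-\Delta\Gamma(V,W)\leq\Gamma_v(V,W)f+\Gamma_w(V,W)g
\end{equation}
in the sense of distributions. In particular, $\Gamma(V,W)$ is subharmonic if $f=aV^q$ and $g=aW^q$.
\end{lemma}

\begin{proof}
We have $\Gamma(v,w)=w\,\Gamma(v/w,1)$, and the derivative of $\xi\mapsto\Gamma(\xi,1)$ is the continuous nondecreasing function $(1-\xi^{q-1})_+^{q/(1-q)}$. This gives the first assertions. For smooth $V$ and $W$, convexity yields $\Delta\Gamma(V,W)\geq\Gamma_v\Delta V+\Gamma_w\Delta W$, as one sees by regularizing $\Gamma$. We apply this to mollifications of $V$ and $W$, use $\Gamma_v\geq0\geq\Gamma_w$, and pass to the limit to obtain \eqref{kato}. For the last claim, note that $\Gamma_vV^q+\Gamma_wW^q=0$.
\end{proof}

Let $G_B$ be the Dirichlet Green operator of $B$, and set $\zeta_B:=1-|x-x_B|^2/r_B^2$ and $W_B:=U_B^m$. If $a\not\equiv0$ in $B$, the positive solution $W_B=G_B[aW_B^q]\in C^1(\overline B)$ exists by \cite{BO86,BK92}. By Lemma \ref{lem.conv} and the maximum principle, it is unique and it is nondecreasing with respect to $B$ and to $a$. In particular $r_B^Nh(B)^m$ increases with $B$, whence
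\begin{equation}\label{incl}
\tau(B')\leq(r_{B'}/r_B)^{2+N(m-1)/m}\,\tau(B) \quad\text{if } B\subset B'.
\end{equation}
Since $G_B1=r_B^2\zeta_B/(2N)$, we also have
\begin{equation}\label{hid}
h(B)^m=\frac{r_B^2}{2N}\av{\zeta_BaW_B^q}{B}.
\end{equation}

\begin{lemma}\label{lem.stat}
Let $B$ be a ball of radius $r$ and $h=h(B)$. Then
\begin{gather}
W_B\geq c\,h^m\zeta_B \ \text{ in } B, \qquad r^{2-N}\!\int_{B/2}aW_B^q\leq Ch^m, \qquad r^{2-N}\!\int_{B/2}a\leq Ch^{m-p},\label{hopf}\\
(1-q)\,G_Ba\leq U_B^{m-p}\leq\|G_Ba\|_{\infty} \ \text{ in } B.\label{BK}
\end{gather}
Moreover, $(1-q)\varkappa(B)\leq h^{m-p}\leq\varkappa(B)$, where $\varkappa(B)$ is the supremum of $\av{G_B[af^q]}{B}$ over all continuous positive superharmonic functions $f$ in $B$ with $\av{f}{B}\leq1$.
\end{lemma}

\begin{proof}
We may assume that $a\not\equiv0$ in $B$, and we write $W=W_B$. The uniform Hopf lemma \cite[Lemma 3.2]{BrC98} states that $G_Bf\geq cr^2\av{\zeta_Bf}{B}\zeta_B$ for $f\geq0$. Together with \eqref{hid}, it gives the first two inequalities in \eqref{hopf}, and these imply the third. The upper bound in \eqref{BK} follows from $\|W\|_{\infty}\leq\|W\|_{\infty}^q\|G_Ba\|_{\infty}$.

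Let $f$ be as in the statement. The argument of Lemma \ref{lem.conv}, applied to the concave increasing function $(v,w)\mapsto v^qw^{1-q}$, gives $-\Delta(f^qW^{1-q})\geq(1-q)af^q$. Hence $f^qW^{1-q}\geq(1-q)G_B[af^q]$. The choice $f=1$ completes the proof of \eqref{BK}, an estimate which goes back to \cite{BK92}. Taking mean values and using H\"older's inequality, we get $(1-q)\varkappa(B)\leq h^{m-p}$. The choice $f=W/h^m$ shows that $h^{m-p}\leq\varkappa(B)$.
\end{proof}

From \eqref{BK} we obtain
\begin{equation}\label{small}
\tau(B)\geq c\,\|a\|_{L^{\infty}(B)}^{-(m-1)/(m-p)}\,r_B^{-2(p-1)/(m-p)}.
\end{equation}
Since $p>1$, the time $\tau(B)$ tends to infinity as $r_B\to0$, uniformly for balls lying in a bounded set. It also follows from \eqref{small} that a summable chain cannot stay in a bounded set, and that its radii tend to infinity if $a$ is bounded.

We record some consequences of the comparison principle. The function $U_B$ is a subsolution to \eqref{eq1} in $\real^N$, and for $\Lambda\geq1$ the function $\Lambda U_B$ is a supersolution in $B$. Therefore $u$ stays bounded as long as its support does, and the support must become unbounded if $T<\infty$. Furthermore, $\Lambda u(x,\Lambda^{m-1}t)$ is a supersolution for $\Lambda\geq1$, because $p<m$. Comparing it with $u$ gives the B\'enilan--Crandall inequality \cite{BC81}
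\begin{equation}\label{BC}
\partial_tu\geq-\frac{u}{(m-1)t}.
\end{equation}
If $\partial_tu\geq-u/H$ on some time interval, where $H\in(0,\infty]$, then by continuity we have, at each time in that interval,
\begin{equation}\label{ell}
-\Delta u^m\leq au^p+u/H.
\end{equation}
By \eqref{BC}, the inequality \eqref{ell} always holds at time $t$ with $H=(m-1)t$.

\begin{lemma}\label{lem.local}
Suppose that \eqref{ell} holds at time $t$, and let $D$ be a ball of radius $r$. Then
\begin{equation}\label{local1}
u(t)^{m-p}\leq U_D^{m-p}+C\Big(\frac{r^2}{\min\{\theta(D,t),H\}}\Big)^{\frac{m-p}{m-1}} \quad\text{in } \tfrac12D,
\end{equation}
and
\begin{equation}\label{local2}
r^{2-N}\int_{D/2}\big(au^p+r^{-2}u^m\big)(x,t)\,dx\leq C\Big(\frac{r^2}{\min\{\theta(D,t),\tau(D),H\}}\Big)^{\frac{m}{m-1}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z:=\Gamma(u^m,W_D)$, or $Z:=u^m$ if $a=0$ a.e.\ in $D$. Since $q>1/m$ and $Z\leq u^m$, Lemma \ref{lem.conv} gives
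$$
-\Delta Z\leq(Z/u^m)^q\,u/H\leq Z^{1/m}/H.
$$
By Young's inequality, $\widetilde Z:=Z+(r^2/H)^{m/(m-1)}$ satisfies $-\Delta\widetilde Z\leq r^{-2}\widetilde Z$ in $D$. The local maximum principle with exponent $1/m$ (\cite[Theorem 9.20]{GT}, applied to mollifications) yields
$$
\sup_{D/2}\widetilde Z\leq C\av{\widetilde Z^{1/m}}{D}^m\leq CL^m, \qquad L:=\max\big\{\av{u(t)}{D},(r^2/H)^{1/(m-1)}\big\}.
$$
This is \eqref{local1}. In particular $u\leq C(U_D+L)$ in $\frac12D$. By \eqref{hopf}, the left-hand side of \eqref{local2} is then at most $C(h^m+h^{m-p}L^p+L^m)\leq C\max\{h,L\}^m$, where $h=h(D)$. This is \eqref{local2}.
\end{proof}

\section{Spreading along chains. Estimates from below}\label{sec.lower}

We show that mass present in a ball brings the solution close to the steady state of the double ball, in a time which does not depend on the weight.

\begin{proposition}\label{prop.lower}
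For every $\eps\in(0,1)$ there is $C_{\eps}$ such that, for every ball $B$ and every $t_0\geq0$,
$$
u(t)\geq(1-\eps)U_{2B} \quad\text{whenever}\quad t_0+C_{\eps}\theta(B,t_0)\leq t<T.
$$
\end{proposition}

\begin{proof}
Write $D=2B$, $r=r_B$, $W=W_D$, $\ell=\av{u(t_0)}{B}$, $\theta=\theta(B,t_0)$, $s=t-t_0$ and $k=2+N(m-1)$. We may assume that $\ell>0$ and $W\not\equiv0$.

\medskip

\noindent\textbf{Step 1. A positive background.} Let $z$ solve $\partial_tz=\Delta z^m$ with $z(0)=u(t_0)$, so that $z(s')\leq u(t_0+s')$. The Aronson--Caffarelli inequality \cite{AC83} reads
$$
\int_{B(x,\varrho)}z(y,0)\,dy\leq C\Big[\varrho^{k/(m-1)}(s')^{-1/(m-1)}+(s')^{N/2}z(x,s')^{k/2}\Big].
$$
We use it with $x\in\overline D$, $\varrho=3r$ and $s'\in[s/2,s]$. The left-hand side is at least $\ell|B|$. The first term on the right is at most $C\ell|B|(\theta/s)^{1/(m-1)}$, and it can be absorbed if $s/\theta$ is large. Hence
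\begin{equation}\label{background}
u\geq\lambda:=c\,\ell\,(\theta/s)^{N/k} \quad\text{in } \overline D\times[t_1,t], \qquad t_1:=t_0+s/2.
\end{equation}

\noindent\textbf{Step 2. A subsolution.} Let $b:=m\lambda^{m-1}$, and let $Y$ solve $\partial_tY=b\Delta Y$ in $D$ for times larger than $t_1$, with zero boundary values and $Y(t_1)=W$. Since $\Delta W=-aW^q$ is bounded and nonpositive, so is $\partial_tY$. On $[t_1,t]$ the function $Y$ is Lipschitz and comparable to $\zeta_D$, with constants that may depend on all the data. Therefore $Z:=\Gamma(W,Y)$ is Lipschitz, vanishes on the parabolic boundary, and satisfies $\partial_tZ=\Gamma_w\partial_tY\geq0$. By Lemma \ref{lem.conv},
$$
\Delta Z\geq-\Gamma_vaW^q+\Gamma_w\Delta Y=-aZ^q+b^{-1}\partial_tZ.
$$
Thus $\underline u:=(\lambda^m+Z)^{1/m}$ satisfies
$$
\partial_t\underline u=\tfrac1m\underline u^{1-m}\partial_tZ\leq b^{-1}\partial_tZ\leq\Delta\underline u^m+a\underline u^p,
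$$
and it equals $\lambda$ on the parabolic boundary of $D\times(t_1,t]$. By \eqref{background} and comparison, $u(t)^m\geq\Gamma(W,Y(t))$ in $D$.

\medskip

\noindent\textbf{Step 3. Conclusion.} Set $S:=bs/(2r^2)=c(s/\theta)^{2/k}$. For $S\geq1$, the bound for the Dirichlet heat kernel of a ball \cite[Chapter 4]{Da89} gives $Y(t)\leq Ce^{-cS}\av{W}{D}\zeta_D$. By \eqref{hopf}, $Y(t)\leq Ce^{-cS}W$. Consequently $u(t)^m\geq\Gamma(1,Ce^{-cS})W$, and $\Gamma(1,Ce^{-cS})\to1$ as $s/\theta\to\infty$.
\end{proof}

\begin{corollary}\label{cor.lower}
For every $\eps\in(0,1)$ there is $C_{\eps}$ such that, for all balls $D$ and $B$,
$$
u(t)\geq(1-\eps)U_B \quad\text{whenever}\quad t_0+C_{\eps}\big[\theta(D,t_0)+d(D,B)\big]<t<T.
$$
\end{corollary}

\begin{proof}
We may assume $\eps\leq1/2$. Take a chain with $B_0\subset D$ and $B_n=B$. By Proposition \ref{prop.lower}, $u\geq(1-\eps)U_{B_0}$ from the time $t_0+C_{\eps}\theta(D,t_0)$ on. If $u(s)\geq\frac12U_{B_i}$, then $\theta(B_i,s)\leq C\tau(B_i)$ by \eqref{hopf}. Hence $u\geq(1-\eps)U_{2B_i}\geq(1-\eps)U_{B_{i+1}}$ from the time $s+C_{\eps}\tau(B_i)$ on, with a larger $C_\eps$. The claim follows by induction and by optimizing over the chain.
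\end{proof}

\section{Solutions do not outrun the chains}\label{sec.upper}

It follows from the definition that, for any ball $D$,
\begin{equation}\label{dprop}
d(D,B)\leq d(D,B') \ \text{ if } B\subset B', \qquad d(D,2B)\leq d(D,B)+\tau(B).
\end{equation}
The next result is the core of the paper. It uses only these two properties.

\begin{proposition}\label{prop.upper}
Let $t_1\in[0,T)$, $H\in(0,\infty)$ and $K\geq1$, and suppose that $\partial_tu\geq-u/H$ for $t_1<t<T$. Let $\cT$ be a function from the set of balls into $[0,H]$ such that

{\rm(i)} $\cT(B)\leq\cT(B')$ whenever $B\subset B'$;

{\rm(ii)} $\cT(2B)\leq\cT(B)+K\tau(B)$ for all $B$;

{\rm(iii)} $\cT(B)\leq\theta(B,t_1)$ for all $B$.

\noindent Then there is $A=A(N,m,p,K)$ such that, for all balls $B$ and all $t\in[t_1,T)$,
$$
\cT(B)\leq A(t-t_1)+C\theta(B,t).
$$
\end{proposition}

\begin{proof}
We shift time so that $t_1=0$.

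\medskip

\noindent\textbf{Step 1. The continuity argument.} Fix a nonnegative $\phi\in C_c^{\infty}(B(0,1))$ with integral one which is positive on $\overline{B(0,1/2)}$. Set
$$
\ell(B,t):=r_B^{-N}\int u(x,t)\,\phi\Big(\frac{x-x_B}{r_B}\Big)dx, \qquad \vartheta(B,t):=\frac{r_B^2}{\ell(B,t)^{m-1}}.
$$
There is $c_0\in(0,1]$ such that
\begin{equation}\label{smooth}
c_0\theta(B,t)\leq\vartheta(B,t), \qquad \vartheta(2B,t)\leq c_0^{-1}\theta(B,t).
\end{equation}
We replace $\cT$ by $c_0\cT$. Then (i) and (ii) are preserved and $\cT(B)\leq\vartheta(B,0)$. By (i) and \eqref{smooth}, it suffices to prove that
\begin{equation}\label{goal}
\cT(B)\leq At+\vartheta(B,t).
\end{equation}

Fix $t_2<T$ and a compact set $E$ containing ${\rm supp}\,u(t)$ for all $t\leq t_2$. By \eqref{small}, if $r_0>0$ is small enough, then
\begin{equation}\label{r0}
\tau(D)>H \quad\text{for every ball $D$ with $x_D\in E$ and $r_D<r_0$}.
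\end{equation}
For such an $r_0$ and for $t\in[0,t_2]$, define
$$
Q_B(t):=\frac{(\cT(B)-At)_+}{\vartheta(B,t)}, \qquad Q(t):=\sup\{Q_B(t):r_B\geq r_0\}.
$$
By Eq.~\eqref{eq1}, the functions $\ell(B,\cdot)$ are of class $C^1$, and they are bounded and Lipschitz uniformly for $r_B\geq r_0$. Since $\cT\leq H$, the functions $Q_B$ are equicontinuous. Hence $Q$ is continuous, and $Q(0)\leq1$. We will show that, for a suitable $A=A(N,m,p,K)$,
\begin{equation}\label{claim}
t>0,\quad r_B\geq r_0, \quad Q(t)\leq2, \quad Q_B(t)\geq1 \qquad\Longrightarrow\qquad Q_B'(t)<0.
\end{equation}
This implies that $Q\leq1$ on every interval $[0,t']$ on which $Q\leq2$. By continuity, $Q\leq1$ on $[0,t_2]$. Letting $r_0\to0$ and $t_2\to T$ then gives \eqref{goal}.

\medskip

\noindent\textbf{Step 2. Reduction to a bound for the source.} Fix $t$ and $B$ as in \eqref{claim}, and write $r=r_B$, $\ell=\ell(B,t)$ and $\vartheta=\vartheta(B,t)$. Then
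\begin{equation}\label{touch}
\vartheta\leq\cT(B)-At\leq2\vartheta, \quad\text{and in particular}\quad \vartheta\leq H.
\end{equation}
Define a measure $\mu$ and a number $M>0$ by
$$
d\mu:=\big(au^p+r^{-2}u^m\big)(x,t)\,\mathbf{1}_B\,dx, \qquad \mu(B)=Mr^{N-2}\ell^m.
$$
Eq.~\eqref{eq1} gives $\partial_t\ell\leq Cr^{-N}\mu(B)=CM\ell/\vartheta$. Therefore
$$
\frac{Q_B'}{Q_B}=-\frac{A}{\cT(B)-At}+(m-1)\frac{\partial_t\ell}{\ell}\leq\frac{CM-A/2}{\vartheta}.
$$
It remains to bound $M$ by a constant depending only on $N$, $m$, $p$ and $K$.

\medskip

\noindent\textbf{Step 3. Descent to the densest point.} Start from the cube of side $2r$ which contains $B$, and select repeatedly one of the $2^N$ dyadic subcubes carrying at least a fraction $2^{-N}$ of the $\mu$-measure. The selected cubes shrink to a point $y\in{\rm supp}\,\mu\subset\overline B\cap E$, and
$$
\mu(B(y,\varrho))\geq c(\varrho/r)^N\mu(B) \quad\text{for } 0<\varrho\leq2r.
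$$
For $k\geq-1$, let $D_k:=B(y,\varrho_k)$ with $\varrho_k:=2^{2-k}r$. Thus $D_{k-1}=2D_k$ and $B\subset D_{-1}$. For $k\geq0$ we have $r^{-2}\leq16\varrho_k^{-2}$, so \eqref{local2} gives
$$
c\,4^{-k}M\ell^m\leq\varrho_k^{2-N}\mu(\tfrac12D_k)\leq C\Big(\frac{\varrho_k^2}{\min\{\theta(D_k,t),\tau(D_k),H\}}\Big)^{\frac{m}{m-1}}.
$$
Consequently, there is $C_1=C_1(N,m,p)$ such that
\begin{equation}\label{alt}
\min\{\theta(D_k,t),\tau(D_k),H\}\leq\eps_k:=C_1\,4^{-k/m}M^{-(m-1)/m}\vartheta, \quad k\geq0.
\end{equation}
If $\eps_0\geq\vartheta$, then $M$ is bounded and we are done. We may thus assume that $\eps_k<\vartheta\leq H$ for all $k\geq0$.

\medskip

\noindent\textbf{Step 4. A cheaper chain.} By \eqref{r0}, there is a first index $k\geq0$ such that $\tau(D_k)>\eps_k$. For this index, \eqref{alt} forces $\theta(D_k,t)\leq\eps_k$. We also have $\varrho_{k-1}\geq r_0$. This is clear if $k=0$, and for $k\geq1$ it follows from \eqref{r0}, because $\tau(D_{k-1})\leq\eps_{k-1}<H$. We can therefore use $Q(t)\leq2$ and \eqref{smooth} to obtain
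$$
\cT(D_{k-1})\leq At+2\vartheta(D_{k-1},t)\leq At+C\eps_k.
$$
For $0\leq j<k$ we have $\tau(D_j)\leq\eps_j$, so (ii) gives $\cT(D_{j-1})\leq\cT(D_j)+K\eps_j$. Summing the geometric series and using (i), we find
$$
\cT(B)\leq\cT(D_{-1})\leq At+CK\eps_0.
$$
In view of \eqref{touch}, this yields $\vartheta\leq CK\eps_0$, that is, $M^{(m-1)/m}\leq CK$. The proof is complete.
\end{proof}

\section{Proof of Theorems \ref{th.crit} and \ref{th.point}}\label{sec.main}

\begin{proof}[Proof of Theorem \ref{th.crit}]
\textbf{Step 1. Upper bound for $T-t$.} Let $t\in[0,T)$, let $D$ be a ball with $\theta(D,t)<\infty$, and let $(B_i)$ be a summable chain with $B_0\subset D$. Suppose that $T-t>C[\theta(D,t)+\sum_i\tau(B_i)]$, where $C$ is the constant of Corollary \ref{cor.lower} for $\eps=1/2$. Then there is $t'<T$ such that $u(t')\geq\frac12U_{B_i}>0$ in $B_i$ for all $i$. This is impossible, since the chain is unbounded and $u(t')$ has compact support. Hence $T-t\leq C\Sigma(t)$.

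If a summable chain exists, we take a ball $D\supset B_0\cup{\rm supp}\,u_0$ and see that $\Sigma(0)<\infty$. Therefore $T<\infty$.

\medskip

\noindent\textbf{Step 2. Lower bound for $T-t$.} Assume that $T<\infty$, fix $t\in(0,T)$ and put $H:=(m-1)t$. By \eqref{BC} and \eqref{dprop}, Proposition \ref{prop.upper} applies with $t_1=t$, $K=1$ and
$$
\cT(B):=\min\Big\{H,\ \inf_D\big[\theta(D,t)+d(D,B)\big]\Big\}.
$$
There are points $x_j$ with $|x_j|\to\infty$ and times $t_j\in(t,T)$ such that $u(x_j,t_j)>0$. Since $\theta(B(x_j,r),t_j)\to0$ as $r\to0$, we find balls $B^j$ centered at $x_j$ with $\cT(B^j)<S:=(A+1)(T-t)$. If $t$ is so close to $T$ that $S<H$, we obtain balls $D^j$ and chains $B_0^j\subset D^j$, $B_1^j,\dots,B_{n_j}^j=B^j$ such that
\begin{equation}\label{finitechains}
\theta(D^j,t)+\sum_{i<n_j}\tau(B_i^j)\leq S.
\end{equation}

Each $D^j$ meets ${\rm supp}\,u(t)$, and its radius satisfies $r_{D^j}^2\leq S\|u(t)\|_{\infty}^{m-1}$. Hence, for fixed $i$, the balls $B_i^j$ lie in a bounded set, and it follows that $n_j\to\infty$. By \eqref{small} and \eqref{finitechains}, the radii of these balls are also bounded away from zero as $j\to\infty$. Along a diagonal subsequence, the centers and radii of $D^j$ and $B_i^j$ converge to those of balls $D$ and $B_i$, with $B_0\subset D$ and $B_{i+1}\subset2B_i$.

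The doubled balls $2B_i$ again form a chain, and $2B_0\subset2D$. For fixed $i$ and large $j$ we have $B_i^j\subset2B_i$, with ratio of radii at most $4$, and the same holds for $D^j\subset2D$. Thus $\tau(2B_i)\leq C\tau(B_i^j)$ by \eqref{incl}, and $\theta(2D,t)\leq C\theta(D^j,t)$. Applying \eqref{finitechains} to each partial sum, we conclude that
$$
\Sigma(t)\leq\theta(2D,t)+\sum_{i=0}^{\infty}\tau(2B_i)\leq CS.
$$
In particular a summable chain exists. This proves (a) and (b).

\medskip

\noindent\textbf{Step 3. Global solutions.} Let $T=\infty$ and write $U_R:=U_{B(0,R)}$. Given $\eps$ and $R$, Proposition \ref{prop.lower} shows that $u(t)\geq(1-\eps)U_R$ for all large $t$. If $N\leq2$, or if $N\geq3$ and $P:=a*|x|^{2-N}$ is not bounded, then $\|G_{B(0,R)}a\|_{\infty}\to\infty$ as $R\to\infty$. In this case $\|u(t)\|_{\infty}\to\infty$ by \eqref{BK}.

Suppose now that $N\geq3$ and $P$ is bounded. By \eqref{BK}, the functions $U_R$ are uniformly bounded, so that $U_R^m\leq C_aP$. By elliptic estimates, they increase locally uniformly to a steady state $U_{\infty}$. Comparison in large balls gives $u\leq\Lambda U_{\infty}$, with $\Lambda$ as in Theorem \ref{th.point}. Then \eqref{local1} with $H=(m-1)t$ yields
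$$
\limsup_{t\to\infty}\ \sup_{B(0,R/2)}\big(u(t)^{m-p}-U_{\infty}^{m-p}\big)\leq C\big(\Lambda\av{U_{\infty}}{B(0,R)}\big)^{m-p}.
$$
The right-hand side tends to zero as $R\to\infty$, because $\av{P}{B(0,R)}\leq C\int a(y)(R+|y|)^{2-N}dy\to0$. Together with the lower bound, this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.point}]
The lower bound follows from Corollary \ref{cor.lower} with $D=B_*$ and $t_0=0$.

For the upper bound, write $d(B):=d(B_*,B)$, $\tau_*:=\tau(B_*)$ and $r_*:=r_{B_*}$. Let $v$ be the solution with initial condition $U_{B_*}$. It is global by Theorem \ref{th.crit}, and it is nondecreasing in time because $U_{B_*}$ is a subsolution. Since $u(x,t)\leq\Lambda v(x,\Lambda^{m-1}t)$, it suffices to show that
\begin{equation}\label{upperv}
v(x,t)\leq(1+\eps)\,\cU(x,C_{\eps}t) \quad\text{for } t\geq\tau_*.
\end{equation}
In the rest of the proof $\theta$ refers to $v$, and $\delta\in(0,1)$ is a parameter.

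\medskip

\noindent\textbf{Step 1. The initial time.} We claim that, for all balls $B$,
\begin{equation}\label{initial}
d(B)\leq C_{\delta}\tau_*+\delta\,\theta(B,0).
\end{equation}
We may assume that $B$ meets $B_*$, since otherwise $\theta(B,0)=\infty$. Let $k\geq1$ be the least integer such that $B\subset2^kB_*$. By \eqref{incl} and \eqref{dprop},
$$
d(B)\leq\sum_{j<k}\tau(2^jB_*)\leq C\,2^{k(2+N(m-1)/m)}\tau_*.
$$
If $k\geq2$, then $r_B\geq2^{k-3}r_*$. As $\av{U_{B_*}}{B}\leq(r_*/r_B)^Nh(B_*)$, we get $\theta(B,0)\geq c\,2^{k(2+N(m-1))}\tau_*$. The latter exponent is the larger one. Hence $d(B)\leq\delta\theta(B,0)$ for $k\geq k(\delta)$, and $d(B)\leq C_{\delta}\tau_*$ for the other values of $k$.

\medskip

\noindent\textbf{Step 2. Later times.} We apply Proposition \ref{prop.upper} to $v$, with $t_1=0$, $K=1/\delta$ and $\cT=\min\{H,\delta^{-1}(d-C_{\delta}\tau_*)_+\}$, and we let $H\to\infty$. With a new constant $C_{\delta}\geq1$, we obtain $d(B)\leq C_{\delta}t+C\delta\theta(B,t)$ for $t\geq\tau_*$. Fix such a $t$ and set $s:=2C_{\delta}t$. Then
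\begin{equation}\label{unreached}
d(B)>s \qquad\Longrightarrow\qquad \theta(B,t)\geq cs/\delta.
\end{equation}

\noindent\textbf{Step 3. Conclusion.} Fix $x$ and let $\varrho:=\sup\{r>0:d(B(x,r))\leq s\}$, with $\sup\emptyset=0$. Corollary \ref{cor.lower} and the compactness of the supports of $v$ show that $\varrho<\infty$. If $\varrho=0$, then \eqref{unreached} holds for all balls centered at $x$, and letting the radius tend to zero gives $v(x,t)=0$. If $\varrho>0$, we apply \eqref{unreached} and \eqref{local1}, with $H=\infty$, to the ball $B(x,2\varrho)$ and find
\begin{equation}\label{almost}
v(x,t)^{m-p}\leq U_{B(x,2\varrho)}(x)^{m-p}+C(\delta\varrho^2/s)^{(m-p)/(m-1)}.
\end{equation}

Take a chain with $B_0\subset B_*$, $B_n=B(x,\varrho/2)$ and $\sum_{i<n}\tau(B_i)\leq2s$. Let $B':=B_{n-1}$ if $n\geq1$, and $B':=B_*$ if $n=0$. Then $d(B')\leq2s$, $\tau(B')\leq2s$ and $B(x,\varrho/2)\subset2B'$. It follows that $r_{B'}\geq\varrho/4$ and $B(x,2\varrho)\subset16B'$. By \eqref{incl} and \eqref{dprop}, we have $\tau(16B')\leq Cs$ and $d(16B')\leq Cs$. Since $x\in2B'$, \eqref{hopf} gives
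$$
U_{16B'}(x)^{m-1}\geq c\,h(16B')^{m-1}\geq c\varrho^2/s.
$$
Inserting this in \eqref{almost}, we arrive at
$$
v(x,t)^{m-p}\leq\big(1+C\delta^{(m-p)/(m-1)}\big)\,\cU(x,Cs)^{m-p}.
$$
A small enough $\delta$ yields \eqref{upperv}.
\end{proof}

\section{Explicit rates. Proof of Theorems \ref{th.rad}, \ref{th.low} and \ref{th.horn}}\label{sec.appl}

In this section the constants may also depend on $a$ and $u_0$. We take $B_*=B(0,R_*)$ and write $U_R:=U_{B(0,R)}$, $\tau_R:=\tau(B(0,R))$ and $\rho(B):=|x_B|+r_B$. Along any chain,
\begin{equation}\label{steps}
r_{B_{i+1}}\leq2r_{B_i}, \qquad \rho(B_{i+1})\leq\rho(B_i)+r_{B_i}\leq2\rho(B_i).
\end{equation}

\subsection{Radially nonincreasing weights}

\begin{lemma}\label{lem.rad}
Let $a$ be radial and nonincreasing. Then
$$
\|U_R\|_{\infty}^{m-p}\asymp\Phi(R), \qquad \tau_R\asymp\psi(R), \qquad \tau_{R'}\asymp\tau_R \ \text{ for } R\leq R'\leq2R.
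$$
Moreover, every ball satisfies $\tau(B)\geq c\max\{\psi(r_B),\psi(\rho(B))\}$.
\end{lemma}

\begin{proof}
The first relation is \eqref{BK}. The function $W=U_R^m$ is radial and nonincreasing, and
$$
W(r)=\int_r^RF(s)s^{1-N}ds, \qquad F(r):=\int_0^ra(s)W(s)^qs^{N-1}ds.
$$
Hence $F(r)g_R(r)\leq W(r)\leq F(R)g_R(r)$. The upper bound gives $F(R)^{1-q}\leq I(R)$. The lower bound gives $F'\geq aF^qg_R^qr^{N-1}$, and so $F(R)^{1-q}\geq(1-q)I(R)$. Since $aW^q$ is nonincreasing, \eqref{hid} shows that $h(B(0,R))^m\asymp R^{2-N}F(R)$. This means that $\tau_R\asymp\psi(R)$.

For $\lambda\geq1$, the function $\lambda^{-2/(m-p)}U_{\lambda R}(\lambda x)$ solves \eqref{Dir} in $B(0,R)$ with the weight $a(\lambda x)\leq a(x)$, so it lies below $U_R$. Together with \eqref{incl}, this proves the third relation.

Finally, let $r=r_B$ and $\rho=\rho(B)$. If $|x_B|\leq3r$, then $B\subset B(0,\rho)$ and $\rho\leq4r$, so that $\tau(B)\geq c\tau_{\rho}\geq c\tau_r$. If $|x_B|>3r$, let $\alpha:=a(\rho/2)$. Then $a\leq\alpha$ in $B$, $a\geq\alpha$ in $B(0,\rho/2)$, and $r<\rho/2$. For the constant weight $\alpha$, the time $\tau$ is a multiple of the radius raised to the negative power $-2(p-1)/(m-p)$. Therefore $\tau(B)\geq\tau_r$ and $\tau(B)\geq\tau_{\rho/2}\geq c\tau_\rho$.
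\end{proof}

\begin{proof}[Proof of Theorem \ref{th.rad}]
\textbf{Step 1. Travel times and global solutions.} By Lemma \ref{lem.rad}, $\psi(R)\asymp\int_R^{2R}\psi\,dr/r$. By \eqref{steps}, the intervals $[\rho(B_i),2\rho(B_i)]$ of a chain cover all the values between its first and its last $\rho$, and the same is true for the radii. The radii of a summable chain tend to infinity. Using these facts for the lower bounds, and concentric doubling for the upper bounds, we obtain for $R\geq R_*$
\begin{align}
d(B_*,B)&\geq c\int_{R_*}^{\rho(B)}\psi\,\frac{dr}r, & d(B_*,B(0,R))&\leq C\int_{R_*/2}^{R}\psi\,\frac{dr}r,\label{rad1}\\
d(D,\infty)&\geq c\int_{r_D}^{\infty}\psi\,\frac{dr}r, & d(B(0,R),\infty)&\leq C\int_{R}^{\infty}\psi\,\frac{dr}r.\label{rad2}
\end{align}
The criterion \eqref{osgood} follows from \eqref{rad2} and Theorem \ref{th.crit}. If \eqref{osgood} fails, then \eqref{rad1} gives $U_{\cR(s/C)}\leq\cU(\cdot,s)\leq U_{\cR(Cs)}$ for large $s$, and (a) follows from Theorem \ref{th.point}.

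\medskip

\noindent\textbf{Step 2. Reflection.} As for the porous medium equation \cite{CVW87}, we have
\begin{equation}\label{refl}
u(x,t)\leq u(y,t) \quad\text{if } |x|\geq|y|+2R_*.
\end{equation}
Indeed, the hyperplane bisecting the segment $[x,y]$ is at distance at least $(|x|-|y|)/2\geq R_*$ from the origin, and the origin lies on the side of $y$. In the half-space containing $x$, the datum $u_0$ vanishes and the reflected weight is at least $a$. The reflected solution is thus a supersolution there, with the same boundary values as $u$, and \eqref{refl} follows by comparison.

\medskip

\noindent\textbf{Step 3. Upper blow-up rate.} Assume \eqref{osgood}, let $s=T-t$ be small, and let $R:=\cR(\delta s)$. By \eqref{remaining} and \eqref{rad2}, $s\leq C[\theta(B(0,R),t)+\delta s]$. Fixing $\delta$ small, we get $\theta(B(0,R),t)\geq cs$. Moreover $\tau_R\leq Cs$, that is, $R^2/s\leq Ch(B(0,R))^{m-1}$. Hence \eqref{local1}, with $H=(m-1)t\geq s$, gives $u(t)\leq C\|U_R\|_{\infty}$ in $B(0,R/2)$. Since $R\to\infty$ as $s\to0$, \eqref{refl} extends this bound to $\real^N$.

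\medskip

\noindent\textbf{Step 4. Lower blow-up rate.} By \eqref{remaining} at time $t':=t-s$, there is a ball $D$, of radius $r$, such that $\theta(D,t')+d(D,\infty)\leq Cs$. By \eqref{rad2}, $r\geq\cR(Cs)$. Let $\delta\in(0,1)$ and $D':=B(0,\delta r)$. For small $s$ we have $\delta r\geq4R_*$, and then \eqref{refl} gives $u(t')\leq2^N\av{u(t')}{D'}$ outside $D'$. Consequently
$$
\av{u(t')}{D}\leq(1+2^N)\av{u(t')}{D'}, \quad\text{whence}\quad \theta(D',t')\leq C\delta^2s.
$$
For a fixed small $\delta$, Proposition \ref{prop.lower} now yields $u(t)\geq\frac12U_{\delta r}$. By the doubling property in Lemma \ref{lem.rad}, $\int_{\delta r}^{\infty}\psi\,dr'/r'\leq C_{\delta}s$, which means that $\delta r\geq\cR(C_{\delta}s)$. This completes the proof of (b).
\end{proof}

\subsection{Dimensions one and two}

\begin{proof}[Proof of Theorem \ref{th.low}]
(a) We have $g_R(r)=R-r$ if $N=1$, and $g_R(r)=\ln(R/r)$ if $N=2$. As $R\to\infty$, direct integration gives the following orders of magnitude:
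$$
\begin{array}{l|c|c|c}
 & I(R) & \Phi(R) & \psi(R)\\ \hline
N=1,\ \sigma<-1 & R^q & R & R^{\kappa/(m-p)}\\
N=1,\ \sigma=-1 & R^q\ln R & R\ln R & R^{\kappa/(m-p)}(\ln R)^{-(m-1)/(m-p)}\\
N=2,\ \sigma<-2 & (\ln R)^q & \ln R & R^2(\ln R)^{-2p\omega}\\
N=2,\ \sigma=-2 & (\ln R)^{1+q} & (\ln R)^2 & R^2(\ln R)^{-2(m+p)\omega}
\end{array}
$$
If $N=2$ or $\kappa\neq0$, then \eqref{osgood} holds exactly when the power of $R$ in $\psi$ is negative, and in both cases $\psi(\cR(s))\asymp s$. The rates follow from Theorem \ref{th.rad}; for $\sigma=-1$ one uses $m-1+\kappa=2(m-p)$. Let now $N=1$ and $\kappa=0$. If $\sigma<-1$, then $\psi\asymp1$, so \eqref{osgood} fails and $\ln\cR(s)\asymp s$. If $\sigma=-1$, then $\psi\asymp(\ln R)^{-2}$, so \eqref{osgood} holds and $\ln\cR(s)\asymp1/s$. Theorem \ref{th.rad} applies again.

\medskip

(b) The Green function of a disc of radius $r$ is at most $\frac1{2\pi}\ln(2r/|x-y|)$. By \eqref{BK},
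\begin{equation}\label{plane}
\|U_B\|_{\infty}^{m-p}\leq\frac{\|a\|_1}{2\pi}\ln(2+r_B)+C, \qquad \tau(B)\geq\frac{c\,r_B^2}{(\ln(2+r_B))^{(m-1)/(m-p)}}.
\end{equation}
Since the radii of a summable chain would tend to infinity, no such chain exists. We choose $B_*$ so large that $\Lambda=1$. A ball $B$ with $d(B_*,B)\leq s$ lies in $B_*$ or in $2B'$ for some $B'$ with $\tau(B')\leq2s$. By \eqref{plane}, its radius is at most $s^{1/2+o(1)}$ as $s\to\infty$. Theorem \ref{th.point} and \eqref{plane} then give
$$
\limsup_{t\to\infty}\frac{\|u(t)\|_{\infty}^{m-p}}{\ln t}\leq\frac{\|a\|_1}{4\pi}.
$$

Conversely, the last inequality in \eqref{hopf} shows that $\tau_R\leq CR^2$ for $R\geq R_*$, so that $d(B_*,B(0,R))\leq CR^2$. Thus $u(t)\geq(1-\eps)U_{c_{\eps}\sqrt t}$ for large $t$. Let $E$ be a closed disc. For large $R$, the Green function of $B(0,R)$ is at least $\frac1{2\pi}\ln R-C_E$ on $E\times E$. Taking the minimum over $E$ in the identity $U_R^m=G_{B(0,R)}[aU_R^p]$, we obtain
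$$
\min_EU_R^{m-p}\geq\Big(\frac{\ln R}{2\pi}-C_E\Big)\int_Ea.
$$
Since $\eps$ is arbitrarily small and $E$ is arbitrarily large, the matching lower bound follows.
\end{proof}

\subsection{A weight supported in a horn}

\begin{proof}[Proof of Theorem \ref{th.horn}]
Let $B$ be a ball, $r=r_B$ and $\rho=\rho(B)$. In $B$ the weight vanishes outside the cylinder $\{|x'|<\rho^{\gamma}\}$. As $N-1\geq3$, the Newtonian potential in $\real^{N-1}$ of the cross section is at most $C\rho^{2\gamma}$. By \eqref{BK},
\begin{equation}\label{hornU}
\|U_B\|_{\infty}^{m-p}\leq C\min\{r,\rho^{\gamma}\}^2.
\end{equation}
Since $2(m-1)/(m-p)=\nu+1$, we deduce that $\tau(B)\geq cr^2\min\{r,\rho^{\gamma}\}^{-\nu-1}\geq cr\rho^{-\gamma\nu}$. By \eqref{steps}, every chain therefore satisfies
\begin{equation}\label{horn1}
\sum_{i<n}\tau(B_i)\geq c\int_{\rho(B_0)}^{\rho(B_n)}\xi^{-\gamma\nu}d\xi.
\end{equation}

In the other direction, let $\xi_0=2$, $r_i=\xi_i^{\gamma}/4$ and $\xi_{i+1}=\xi_i+r_i/2$. The balls $B_i=B(\xi_ie_1,r_i)$ lie in the horn and form a chain. By scaling,
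\begin{equation}\label{horn2}
\tau(B_i)\asymp r_i^{1-\nu}\asymp\int_{\xi_i}^{\xi_{i+1}}\xi^{-\gamma\nu}d\xi, \qquad \|U_{B_i}\|_{\infty}^{m-p}\asymp\xi_i^{2\gamma}.
\end{equation}
Hence a summable chain exists if and only if $\gamma\nu>1$. If $\gamma\nu<1$, then \eqref{hornU}--\eqref{horn2} show that, for large $s$, the support of $\cU(\cdot,s)$ reaches a distance of order $s^{1/(1-\gamma\nu)}$ from the origin, and that $\|\cU(\cdot,s)\|_{\infty}^{m-p}\asymp s^{2\gamma/(1-\gamma\nu)}$. Theorems \ref{th.crit} and \ref{th.point} conclude the proof.
\end{proof}

\noindent\textbf{Remark.} For this weight and $R\geq1$, \eqref{hid} and \eqref{hornU} give $h(B(0,R))^m\leq CR^{3-N+\gamma(N-1)+2\gamma p/(m-p)}$. The exponent is negative when $N$ is large, and then $\tau_R\geq cR^2$. Balls centered at the origin thus give no sign of the blow-up which occurs for $\gamma\nu>1$.

\section*{Final discussion: extensions and open questions}

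\noindent\textbf{1. Asymptotic profiles.} Theorem \ref{th.point} determines a global solution up to a constant dilation of time. This gives exact asymptotics when $\cU$ varies slowly in time, as in Theorem \ref{th.low}(b). For algebraic rates it gives the order of magnitude, but neither the limiting profile nor the constant in the position of the free boundary. For periodic or random weights supported near a line, it is natural to ask whether the front has an exact asymptotic speed.

\medskip

\noindent\textbf{2. Blow-up sets.} Formula \eqref{remaining} measures the time left until blow-up for every weight. It does not decide whether $u$ becomes unbounded on compact sets or only as $|x|\to\infty$. For $a=|x|^{\sigma}$ this question is discussed in \cite{FIS26}.

\medskip

\noindent\textbf{3. The range $p\leq1$.} The assumption $p>1$ enters mainly through \eqref{small}, which makes small balls expensive and stops the descent in Proposition \ref{prop.upper}. For $p<1$ there are summable chains of shrinking balls, in agreement with the known failure of uniqueness. Whether travel times describe the minimal solution in that range is left open.

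\end{document}
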